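# Solving Sparse Quadratic Systems at the Low-Degree Threshold of Every Signal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a $k$-sparse $x\in\mathbb R^n$ from $y_i=x^\top A_ix$, $i=1,\dots,m$, with i.i.d. standard Gaussian matrices $A_i$. Chen, Ng and Liu proved that thresholded Wirtinger flow succeeds with $m=O(k^2\log n)$ and asked whether fewer measurements suffice. For each $\ell\ge1$ we define a threshold $m_\ell^*(x)$ from the sorted magnitudes of $x$. First, we give an algorithm that knows nothing about $x$, runs in time $n^{O(\ell)}$, and converges linearly to $\pm x$ once $m\gtrsim m_\ell^*(x)+k+\ell\log(en/\ell)$. This requirement is at most of order $\frac{k^2}{\ell}\log(1+\frac{n\ell}{k^2})$, and can be as small as $k+\log n$. Second, we prove a matching lower bound for every magnitude profile: below a constant multiple of $m_\ell^*(x)$, low-degree polynomials cannot recover the signal, even though the measurements are noiseless. In particular, for flat signals with $1\ll k\le n^{1/2-\epsilon}$, recovery from $O(k\log n)$ measurements requires degree $\Omega(k\log n)$.

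## I. Introduction

Quadratic equations with full-rank coefficient matrices occur in distance geometry and in imaging with partially incoherent light [1], [2]. A sparse solution is determined by a number of equations proportional to its sparsity [4], but the known efficient methods need far more. This paper quantifies that gap for each individual signal.

### A. Problem Set-up

We observe $A_i$ and $y_i=x^\top A_ix$ for $i\in[m]$. The $A_i\in\mathbb R^{n\times n}$ have i.i.d. $\mathcal N(0,1)$ entries, and $x$ has $k\ge1$ nonzero entries. The error of an estimate $z$ is $\operatorname{dist}(z,x)=\min_\pm\|z\pm x\|$.

The *profile* of $x$ is the list $a_1\ge\dots\ge a_k>0$ of nonzero magnitudes of $x/\|x\|$. Let $E_p=\sum_{j\le \min\{p,k\}}a_j^2$ and $T_p=1-E_p$. For $1\le p<k$, let $m_p$ be the unique solution $t\in(0,n)$ of
$$\Phi_p(t):=\sum_{j>p}\frac{a_j^2}{T_p}\exp\Big(\frac{tE_pa_j^2}{T_p}\Big)=\sqrt{\frac nt}.\tag{1}$$
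Informally, $m_p$ is the number of measurements needed to make further progress once the $p$ largest entries are known. Our threshold is
$$m_\ell^*(x)=\max_{\ell\le p<k}m_p,$$
with $m_\ell^*=0$ if $\ell\ge k$. Lemma 2 gives explicit estimates.

### B. Prior Art

**1) The full-rank quadratic system.** Without sparsity, $O(n)$ measurements suffice [2]. Adapting the thresholded Wirtinger flow (TWF) of [6], Chen, Ng and Liu [1, Thm. 1] obtained $O(k^2\log n)$. The Gauss–Newton method of [4] has the same requirement. Sparse power factorization needs $O(k\log(n/k))$ measurements when $a_1=\Omega(1)$ [3]. The best general guarantee we know of is due to Cosse [5], namely $k/a_1^2$ up to logarithmic factors. For binary signals, [5] also proves an overlap gap property, which obstructs certain local algorithms.

**2) Sparse PCA.** Our initialization draws on ideas from this related model. Covariance thresholding replaces $\log n$ by $\log(n/k^2)$ [7]. Enumerating small seeds trades time for samples [8], [9]. The closest work is by Xu, Wang and Eldar [10], who alternate coordinate screening with restricted eigenvectors. Their sample size $\max_p pE_p^{-2}\log n$ depends on the whole profile and is never below $k\log n$. We use the same alternation, adding seeds and a data-driven support size.

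**3) Low-degree lower bounds.** Bounds for *detection* are known for sparse PCA [8], [11] and sparse phase retrieval [12]. Bounds for *estimation* were introduced by Schramm and Wein [13]; see [15], [16] for recent results under additive Gaussian noise. We use the dual certificate method of Sohn and Wein [14]. Our model has no additive noise and our prior has dependent coordinates, so a different certificate is needed.

### C. Our Contribution

**1) A better recovery guarantee.** Theorem 1 gives the following sample sizes, up to constants. The last three rows use $\ell=1$.

| Signal | Earlier bound | Theorem 1 |
|---|---|---|
| arbitrary, $\ell\le k$ | $k^2\log n$ [1], [4] | $\frac{k^2}{\ell}\log(1+\frac{n\ell}{k^2})$ |
| arbitrary | $k/a_1^2$, up to logarithms [5] | $\frac{k}{a_1^2}\log(1+\frac{na_1^2}{k})$ |
| $a_j^2\propto j^{-\gamma}$, fixed $0<\gamma<1$ | $k^{2-\gamma}$, up to logarithms [5] | $k^{\max\{2-2\gamma,1\}}\log n$ |
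| $a_j\propto2^{-j}$ | $k\log(n/k)$ [3] | $k+\log n$ |

**2) A matching lower bound.** Theorem 2 shows that low-degree estimators need $\Omega(m_p)$ measurements. It covers every profile and every sparsity up to a constant fraction of $n$, and it loses no logarithmic factor. It concerns polynomials, not all efficient algorithms (Remark 2).

Section II collects preliminaries. Sections III and IV prove the upper and lower bounds, and Section V concludes. The local convergence proof is deferred to the appendix.

## II. Notations and Preliminaries

### A. Notations

We write $\|\cdot\|$ for the Euclidean norm, $\|u\|_0$ for the number of nonzero entries, and $\widetilde A_i=(A_i+A_i^\top)/2$. The vector $u_I$ and the matrix $Y_{I,I}$ keep only the entries indexed by $I$. The falling factorial is $(N)_v$. The letters $C,c$ denote positive absolute constants. Put
$$\psi(q)=q\log(1+n/q),\qquad \Delta(q)=\sqrt{\psi(q)/m}.$$
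The function $\psi$ is increasing, concave and subadditive on $(0,\infty)$. For $q\in[n]$, each of $q$, $\log n$ and $\log\binom nq$ is at most $2\psi(q)$. Finally, let
$$K_p=T_p/a_{p+1}^2\in[1,k]\quad(0\le p<k),\qquad \kappa_p=K_p/E_p\quad(1\le p<k).$$

### B. Preliminaries

We use Bernstein's inequality [17, Thm. 2.8.1]. We also use that a $d_1\times d_2$ standard Gaussian matrix $G$ satisfies [17, Cor. 7.3.3]
$$\mathbb P\big(\|G\|_{op}>\sqrt{d_1}+\sqrt{d_2}+t\big)\le2e^{-ct^2}.\tag{2}$$

The Hermite polynomials are defined by $e^{\langle t,g\rangle-\|t\|^2/2}=\sum_\beta H_\beta(g)t^\beta/\beta!$. For standard Gaussian $g$ they are orthogonal, with $\mathbb EH_\beta(g)^2=\beta!$ and $\mathbb E[H_\beta(g)e^{\langle t,g\rangle-\|t\|^2/2}]=t^\beta$.

For a graph $H$, let $\chi(H)=\sum_G(-1)^{|G|}$, where $G$ ranges over the connected spanning subgraphs of $H$ and $|G|$ counts edges. The following facts are classical.

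**Lemma 1.** (Penrose's inequality [18] and Cayley's formula) *The number $|\chi(H)|$ is at most the number of spanning trees of $H$. Moreover, for positive $v_0,\dots,v_q$,*
$$\sum_{\text{trees on }\{0,\dots,q\}}\ \prod_{\text{edges }\{b,b'\}}v_bv_{b'}=\Big(\prod_bv_b\Big)\Big(\sum_bv_b\Big)^{q-1}.$$

We next record two consequences of (1).

**Lemma 2.** (Size of the threshold) *For $1\le p<k$,*
$$\tfrac13\psi(\kappa_p)\le m_p\le\min\{\psi(k/E_p),\ \kappa_p\log(1+kn)\}.$$
*In particular, $m_p\asymp_\epsilon\kappa_p\log n$ whenever $\kappa_p\le n^{1-\epsilon}$.*

*Proof.* Every exponent in (1) is at most $t/\kappa_p$, so $\Phi_p(t)\le e^{t/\kappa_p}$. The first term alone gives $\Phi_p(t)\ge e^{t/\kappa_p}/K_p$. Jensen's inequality and $\sum_{j>p}a_j^4\ge T_p^2/k$ give $\Phi_p(t)\ge e^{tE_p/k}$.

Insert these into $n=m_p\Phi_p(m_p)^2$. For $u=m_p/\kappa_p$ we get $n/\kappa_p\le ue^{2u}\le K_p^2n/\kappa_p\le kn$. For $u=m_pE_p/k$ we get $ue^{2u}\le nE_p/k$. Now use $e^u-1\le ue^{2u}\le e^{3u}-1$. ∎

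**Lemma 3.** *If $t\ge m_p$, then some $p'\in\{p+1,\dots,k\}$ satisfies*
$$n\le4t\,(E_{p'}/T_p)^2\exp(4tE_pa_{p'}^2/T_p).$$

*Proof.* Let $X$ take the value $X_j=tE_pa_j^2/T_p$ with probability $a_j^2/T_p$, for $j>p$. Let $B=\max_{j>p}(E_j/T_p)e^{2X_j}\ge1$. Considering the last $j$ with $X_j\ge s$ shows that $\mathbb P(X\ge s)\le Be^{-2s}$. Hence
$$\sqrt{n/t}\le\Phi_p(t)=1+\int_0^\infty e^s\,\mathbb P(X\ge s)\,ds\le2B.\qquad∎$$

## III. Solving Sparse Quadratic Systems via Seeded TWF

### A. Algorithm: Initialization and Refinement

The inputs are the data, a seed size $\ell\in[n]$, and a large absolute constant $\alpha$.

**Algorithm 1 (Seeded Spectral Initialization).**

1. Compute $\phi=(\|y\|^2/m)^{1/4}$ and $Y=\frac1{\sqrt m\|y\|}\sum_iy_i\widetilde A_i$. Define the *score* of a unit vector by $\operatorname{sc}(u)=u^\top Yu-\alpha\Delta(\|u\|_0)$.
2. The *seeds* are the vectors $z/\|z\|$ with $z\in\mathbb Z^n\setminus\{0\}$, $\|z\|_0\le\ell$ and $\|z\|\le\alpha\sqrt\ell$. Starting from each seed $u$, repeat the following $\lceil\log_2n\rceil+1$ times.
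   - For each $q\in[n]$, let $I_q$ index the $q$ entries of $Yu$ of largest magnitude. Compute a unit vector supported on $I_q$ that maximizes $v^\top Yv$.
   - Replace $u$ by the highest-scoring of these $n$ vectors.
3. Output $x_0=\phi\hat u$, where $\hat u$ has the highest score among all seeds and iterates.

There are at most $(C\alpha n/\ell)^\ell$ seeds, and each requires $O(n\log n)$ eigenvector computations. The running time is therefore polynomial for fixed $\ell$.

The refinement is TWF with hard thresholding, at a level chosen from $m$, $n$ and the residual. As in [1], let
$$f(z)=\frac1{4m}\sum_i(z^\top A_iz-y_i)^2,\qquad\nabla f(z)=\frac1m\sum_i(z^\top A_iz-y_i)\widetilde A_iz.$$
The operator $\mathcal H_\tau$ sets entries of magnitude at most $\tau$ to zero.

**Algorithm 2 (Hard-Thresholded Wirtinger Flow).**

1. Let $s$ be the largest integer in $[n]$ with $\Delta(s)\le4/\alpha$. Put $\tau(z)=\phi^{-1}\sqrt{4f(z)/s}$ if $s<n$, and $\tau(z)=0$ if $s=n$.
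2. Starting from $x_0$, iterate
$$x_{t+1}=\mathcal H_{\tau(x_t)}\Big(x_t-\frac2{3\phi^2}\nabla f(x_t)\Big).$$

### B. Theory: Linear Convergence Guarantee

By scaling and relabelling, assume that $\|x\|=1$ and that the $j$-th entry of $x$ has magnitude $a_j$ for $j\le k$. We work under the condition
$$m\ge C_1\big(m_\ell^*(x)+k+\psi(\ell)\big),\tag{3}$$
where $C_1$ is chosen large after $\alpha$ is fixed.

**1) Spectral initialization.** We first bound the noise in $Y$ uniformly, which lets every round reuse the same data.

**Lemma 4.** *Fix a unit vector $u_0$. Under (3), with probability at least $1-Cn^{-10}$ we have $Y=\theta xx^\top+Z$, where $\frac12\le\theta\le2$ and*
$$\|(Zu)_I\|\le C_0\Delta(|I|)+\zeta,\qquad\|(Zu)_{[p]}\|\le C_0\sqrt{\frac{p+\log n}m}+\zeta\tag{4}$$
*for all nonempty $I\subset[n]$ and all $p\in[n]$. Here $C_0$ is absolute. The bounds hold for every unit $u$ with $\zeta=C_0\Delta(\|u\|_0)$, and for $u=u_0$ with $\zeta=0$.*

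*Proof.* The matrices $A_i-y_ixx^\top$ are standard Gaussian on the orthogonal complement of $xx^\top$ and are independent of $y$. So for an independent $g\sim\mathcal N(0,1)$, the matrix
$$G=gxx^\top+\sum_i\frac{y_i}{\|y\|}(A_i-y_ixx^\top)$$
is standard Gaussian. Take $Z=(G+G^\top)/(2\sqrt m)$ and $\theta=(\|y\|-g)/\sqrt m$. Then $\theta\in[\frac12,2]$ with probability at least $1-Ce^{-cm}$.

Apply (2) to the restrictions of $G$ and $G^\top$ to rows $I$ and columns $J$, with $t^2=C(\psi(|I|)+\psi(|J|))$. Do the same with $I$ replaced by $[p]$, or $J$ by the line through $u_0$, or both. In these cases replace the corresponding $\psi$ term by $\log n$. A union bound gives (4). ∎

**Lemma 5.** (Closeness of the initializer) *Fix $\delta\in(0,\frac1{10})$. If $\alpha$ and then $C_1$ are large enough in terms of $\delta$, then with probability at least $1-Cn^{-10}$,*
$$|\langle\hat u,x\rangle|\ge1-\delta\quad\text{and}\quad\|\hat u\|_0\le s.$$

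*Proof.* Round the entries of $\alpha\sqrt\ell\,x_{[\ell]}/\|x_{[\ell]}\|$ toward zero and normalize. The rounding error has norm at most $\sqrt\ell$, so we obtain a seed $u_0$ with
$$\langle u_0,x\rangle^2\ge(1-\alpha^{-2})E_\ell\ge(1-\delta/2)E_\ell.$$
Work on the event of Lemma 4. Then $|u^\top Zu|\le2C_0\Delta(\|u\|_0)$ for every unit $u$. For $\alpha\ge4C_0$ this gives
$$\theta\langle u,x\rangle^2-2\alpha\Delta(\|u\|_0)\le\operatorname{sc}(u)\le\theta\langle u,x\rangle^2-\tfrac\alpha2\Delta(\|u\|_0).\tag{5}$$
In particular, a positive score implies $\Delta(\|u\|_0)\le4\langle u,x\rangle^2/\alpha$. It therefore suffices to find a seed or iterate with score at least $(1-\delta)^2\theta$.

If $E_\ell>1-\delta$, then $u_0$ has such a score by (3) and (5). Assume from now on that $E_\ell\le1-\delta$.

**(Reduction to one round)** Write $\rho=|\langle u,x\rangle|$. Call $u$ *admissible* if $\rho^2\ge E_\ell/2$ and (4) holds with $\zeta=4C_0\rho^2/\alpha$. The seed $u_0$ is admissible. We claim that the successor $u^+$ of an admissible $u$ satisfies
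$$\operatorname{sc}(u^+)\ge(1-\delta)\,\theta\min\{4\rho^2,1-\delta\}.\tag{6}$$
Given this, (5) shows that $u^+$ is admissible and that $\langle u^+,x\rangle^2\ge\min\{2\rho^2,0.8\}$. Since $E_\ell\ge1/n$, we have $\rho^2\ge1/2$ after $\lceil\log_2n\rceil$ rounds. The last round then gives the required score.

**(Choosing the support size)** Let $p$ be the largest index with $E_p\le\min\{4\rho^2,1-\delta\}$. Then $\ell\le p<k$ and $T_p\ge\delta$. Take $p'$ from Lemma 3 with $t=m_\ell^*$, and set
$$E=E_{p'},\quad a=a_{p'},\quad R=mE^2,\quad L=m\rho^2a^2,\quad\gamma=\frac{16m_\ell^*}{\delta^2m}.$$
We can make $\gamma$ arbitrarily small by increasing $C_1$. By the choice of $p$ and $p'$,
$$E>\min\{4\rho^2,1-\delta\}\ge\rho^2/2,\qquad n\le\gamma Re^{\gamma L}.\tag{7}$$
Let $q=\lceil32R/L\rceil$. Since $R/L\ge E/(2a^2)\ge1/2$, we have $16E/a^2\le q\le34R/L$. By (7),
$$\log(1+n/q)\le\log(1+\gamma Le^{\gamma L})\le2\gamma L,\qquad\Delta(q)^2\le2\gamma q\rho^2a^2\le68\gamma E^2.\tag{8}$$

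**(Bounding the captured energy)** Let $I=I_{\min\{q,n\}}$. We show that $\|x_I\|^2\ge(1-\delta/2)E$. This is trivial if $q\ge n$, so assume $q<n$. Then (8) gives $L\ge1/(3\gamma)$.

Put $Q=m\rho^2E\ge L$. Then $p'\le E/a^2=Q/L\le3\gamma Q$. Also $E\le p'E_\ell\le2p'\rho^2$, so $R\le2p'Q\le6\gamma Q^2$. By (7),
$$n\le6(\gamma Q)^2e^{\gamma Q}\le e^{3\gamma Q}.$$
Thus $p'+\log n\le6\gamma Q$. Let $\xi=Zu$ and $\varepsilon=C_0(\sqrt{6\gamma}+6/\alpha)$. Then (4), (7) and (8) give
$$\|\xi_{[p']}\|\le\varepsilon\rho\sqrt E,\qquad\|\xi_I\|\le\varepsilon\rho a\sqrt q.$$
We may assume $16\varepsilon^2\le\delta/2$, which also gives $\varepsilon\le1/8$.

Recall that $Yu=\pm\theta\rho x+\xi$. The set $J=\{j\le p':|\xi_j|\le\theta\rho a_j/2\}$ satisfies
$$\|x_J\|^2\ge E-\frac{4\|\xi_{[p']}\|^2}{\theta^2\rho^2}\ge(1-\delta/2)E.$$
If $J\subset I$, we are done. Otherwise every entry of $(Yu)_I$ has magnitude at least $\theta\rho a/2$. Hence $\theta\rho\|x_I\|\ge(\theta/2-\varepsilon)\rho a\sqrt q$, and $\|x_I\|^2\ge qa^2/16\ge E$.

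**(Conclusion)** Testing $Y$ against $x_I/\|x_I\|$ gives
$$\operatorname{sc}(u^+)\ge\theta(1-\delta/2)E-2\alpha\Delta(q).$$
By (8), this is at least $(1-\delta)\theta E$ for small $\gamma$. Together with (7), this proves (6). ∎

**2) Thresholded gradient descent.** Let $\mathcal U$ be the set of vectors with at most $s$ nonzero entries outside $[k]$. The next lemma is proved in the appendix.

**Lemma 6.** (Local contraction) *Let $\varepsilon$ be a sufficiently small absolute constant, and let $\alpha$ and then $C_1$ be large enough. With probability at least $1-Ce^{-cm}$, we have $|\phi-1|\le\varepsilon$, and one step of Algorithm 2 maps every $z\in\mathcal U$ with $\|z-x\|\le2\varepsilon$ to a point $z^+\in\mathcal U$ with $\|z^+-x\|\le\frac23\|z-x\|$.*

**Theorem 1.** (Global linear convergence) *There are absolute constants $\alpha,C_1,C$ with the following property. Fix any nonzero $x\in\mathbb R^n$ with $k$ nonzero entries and any $\ell\in[n]$. If*
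$$m\ge C_1\big(m_\ell^*(x)+k+\ell\log(1+n/\ell)\big),$$
*then with probability at least $1-Cn^{-10}$, Algorithms 1–2 satisfy*
$$\operatorname{dist}(x_t,x)\le(2/3)^t\|x\|\qquad\text{for all }t\ge0.$$

*Proof.* Take $\varepsilon$ from Lemma 6 and apply Lemma 5 with $\delta=\varepsilon^2/2$. Then $x_0\in\mathcal U$ and $\operatorname{dist}(x_0,x)\le|\phi-1|+\sqrt{2\delta}\le2\varepsilon$. The update is an odd map, so we may iterate Lemma 6 from $x_0$ or $-x_0$. ∎

**Remark 1.** (Explicit sample sizes) For $\ell\le k$, Lemma 2 shows that (3) holds once $m\ge C\psi(k/E_\ell)$. Since $E_\ell\ge\ell/k$ and $E_1=a_1^2$, this gives the first two rows of the table. The other rows follow from $m_p\lesssim\kappa_p\log n$. For the power law, $\kappa_p\lesssim p^{2\gamma-1}k^{2-2\gamma}$, and for geometric decay, $\kappa_p=O(1)$.

The term $k$ in (3) is necessary when the values of $x$ are unknown, because a continuous map from an open subset of $\mathbb R^k$ to $\mathbb R^m$ cannot be injective if $m<k$.

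## IV. A Matching Lower Bound via Cluster Expansion

### A. The Lower Bound

A *degree-$D$ estimator* is a vector $\hat x$ of polynomials of total degree at most $D$ in the entries of $A_1,\dots,A_m$. Its coefficients may be arbitrary measurable functions of $y$.

Fix a profile and an index $1\le p<k$. Under the prior $\pi_p$, the signal is $x=h+w$, where $h=(a_1,\dots,a_p,0,\dots,0)$. The vector $w$ places $a_{p+1},\dots,a_k$ at distinct uniformly random positions in $\mathcal N=\{p+1,\dots,n\}$, with independent uniform signs. The estimator may depend on the profile and on $h$, so there is no sign ambiguity. Ignoring the data and returning $h$ gives squared error $T_p$.

**Theorem 2.** (Low-degree lower bound) *There are absolute constants $c_0,c_1>0$ with the following property. Suppose that $k\le c_0n$, that $x\sim\pi_p$, and that*
$$m\le c_1m_p,\qquad D\le c_1\min\{p\log(en/m_p),\ m_p,\ \sqrt n\}.$$
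*Then every degree-$D$ estimator satisfies*
$$\mathbb E\|\hat x-x\|^2\ge\Big(1-\tfrac1{10}(m_p/n)^{1/4}\Big)T_p\ge0.9\,T_p.$$

Choose $p\ge\ell$ with $m_p=m_\ell^*$. Theorems 1 and 2 then match up to absolute constants, apart from the additive terms $k$ and $\psi(\ell)$ in (3). In the worst case these terms are absorbed.

**Corollary 1.** (Worst case) *Let $1\le\ell\le k/2$ and $\bar m=\frac{k^2}\ell\log(1+\frac{n\ell}{k^2})$.*

1. *If $m\ge C\bar m$, the conclusion of Theorem 1 holds for each nonzero $k$-sparse signal.*
2. *Suppose $k\le c_0n$, $m\le c\bar m$ and $D\le c\min\{\ell\log(e+n\ell/k^2),\sqrt n\}$. For the flat profile $a_j=k^{-1/2}$, every degree-$D$ estimator has mean squared error at least $0.45$ under $\pi_\ell$.*

*Proof.* Part 1 follows from Remark 1. For the flat profile, $T_\ell\ge1/2$ and $\kappa_\ell\ge k^2/(2\ell)$, so Lemma 2 gives $\bar m/6\le m_\ell\le\bar m$. Put $u=n\ell/k^2$. The inequality $\log(1+u)\le u/\sqrt{1+u}$ gives $\log(en/m_\ell)\ge\frac12\log(e+u)$. Also $\ell\log(e+u)\le2\psi(\ell)\le12m_\ell$. Thus Theorem 2 applies with $p=\ell$. ∎

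Suppose $1\ll k\le n^{1/2-\epsilon}$. Taking $\ell$ constant shows that estimators of degree $O(\log n)$ need $\Omega(k^2\log n)$ measurements on flat signals. Taking $\ell$ to be a small multiple of $k$ shows that $m=O(k\log n)$ requires degree $\Omega(k\log n)$.

**Remark 2.** (Scope) Theorem 2 is unconditional. Its comparison with Theorem 1 uses the customary correspondence between degree and the logarithm of running time. That correspondence is a heuristic and fails for some problems [19]. We do not prove hardness for all polynomial-time algorithms, nor that Algorithms 1–2 are low-degree polynomials.

Lattice methods solve some noiseless problems whose signals take discrete values [20]. Theorem 2 does not depend on discreteness: it holds even when the profile is revealed, so it can be averaged over any continuous distribution of profiles satisfying its hypotheses.

Following [14], we prove Theorem 2 by constructing, for each $o\in\mathcal N$, a small random variable $U_o$ that has the same correlation as $w_o$ with every low-degree polynomial.

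For the rest of this section, put $E=E_p$, $T=T_p$, $N=n-p$ and $M=c_1m_p$. The small constant $c_1$ is fixed at the end of the proof. By Lemma 2, $M\ge\frac{c_1}3K_p\log(1/c_0)$. Choosing $c_0\le1/4$ small in terms of $c_1$, we have
$$m,\ D,\ K_p\le M,\qquad N-2D\ge n/2.\tag{9}$$

### B. Constructing the Certificate

**1) A generating function.** Put $\sigma^2=2ET+T^2\ge T$ and
$$Q(w)=\frac{hw^\top+wh^\top+ww^\top}\sigma,\qquad\eta_i=\langle A_i,Q(w)\rangle=\frac{y_i-h^\top A_ih}\sigma.$$
The matrix $Q(w)$ has unit Frobenius norm and vanishes on $[p]\times[p]$. Hence $w$, $\eta$ and the $[p]\times[p]$ blocks of the $A_i$ are independent, and $\eta$ is standard Gaussian.

We condition on $\eta$ and these blocks, which fixes $y$, and write $\mathbb E'$ for the conditional expectation. Let $A$ collect the remaining matrix entries, and let $t=(t_i)_{i\le m}$ have one variable for each of them. Given $w$, the remaining part of $A_i$ is Gaussian with mean $\eta_iQ(w)$ and covariance $I-Q(w)\otimes Q(w)$. Thus
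$$\mathbb E'\big[e^{\langle t,A\rangle-\|t\|^2/2}\mid w\big]=\mathcal L_w(t):=\exp\sum_i\Big(\eta_i\langle t_i,Q(w)\rangle-\tfrac12\langle t_i,Q(w)\rangle^2\Big).\tag{10}$$

Expand the exponent as $\sum_fJ_fw^f$. Here an *edge* $f$ is a multiset of $|f|\in\{1,2,3,4\}$ elements of $\mathcal N$, and $J_f$ is a polynomial in $t$ without constant term. As a formal series in $t$,
$$\mathcal L_w=\sum_\Gamma J^\Gamma w^\Gamma/\Gamma!.$$
The sum is over *hypergraphs* $\Gamma$, that is, finite multisets of edges. We write $J^\Gamma=\prod_{f\in\Gamma}J_f$ and $w^\Gamma=\prod_{f\in\Gamma}w^f$, and $\Gamma!$ is the product of the factorials of the edge multiplicities.

Let $V(\Gamma)$ be the set of vertices covered by the edges. The form of $Q(w)$ gives the following property.

**(P)** In each monomial of $J^\Gamma$, every variable has a row or column index in $\mathcal N$, and these indices together form exactly $V(\Gamma)$. In particular, the monomial has degree at least $|V(\Gamma)|/2$.

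**2) Cluster weights.** Fix a root $o\in\mathcal N$. Let $\Gamma$ have vertex set $V$, with $v=|V|$. For $j\in V$, let $d_j$ be the exponent of $w_j$ in $w_ow^\Gamma$. A labelling $s:V\to\{p+1,\dots,k\}$ has weight
$$\omega(s)=\prod_{j\in V}a_{s(j)}^{d_j}\mathbf 1\{d_j\text{ is even}\}.$$
Let $\mu(\Gamma)$ be the total weight of the injective labellings, with $\mu(\emptyset)=1$. For $V'\ni o$ with $|V'|\le2D$,
$$\mathbb E[w_ow^\Gamma]=\mathbf 1\{o\in V\}\frac{\mu(\Gamma)}{(N)_v},\qquad\mathbb E[w^\Gamma\mid w_{V'}=0]=\mathbf 1\{V\cap V'=\emptyset\}\frac{\mu(\Gamma)}{(N-|V'|)_v}.\tag{11}$$

Suppose $o\in V$, and let $V_0\ni o,V_1,\dots,V_q$ be the vertex sets of the connected components of $\Gamma$. For a labelling $s$ that is injective on each $V_b$, let $H(s)$ be the graph on $\{0,\dots,q\}$ that joins two components when they share a label. Summing over these labellings, define
$$\varphi(\Gamma)=\sum_s\omega(s)\chi(H(s)).$$
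We have $\mathbf 1\{s\text{ is injective}\}=\sum_{G\subset H(s)}(-1)^{|G|}$, where the sum is over all spanning subgraphs. Grouping the graphs $G$ by their component containing $0$ gives the Mayer identity
$$\mu(\Gamma)=\sum_{\Gamma'}\varphi(\Gamma')\,\mu(\Gamma\setminus\Gamma'),\tag{12}$$
where $\Gamma'$ ranges over the unions of components of $\Gamma$ that contain $o$.

**3) The certificate.** For $o\in V\subset\mathcal N$ with $v=|V|\le2D$, define
$$S_{o,V}(t)=\frac1{(N)_v}\sum_{\Gamma:\,V(\Gamma)=V}\varphi(\Gamma)\frac{J^\Gamma}{\Gamma!}.$$
For a series $S=\sum_\beta S_\beta t^\beta$ whose coefficients depend on $\eta$, write
$$S[A]=\sum_{|\beta|\le D}S_\beta H_\beta(A),\qquad\|S\|_D^2=\sum_{|\beta|\le D}\beta!\,\mathbb E S_\beta^2.$$
Our certificate is
$$U_o=\sum_{V\ni o,\ |V|\le2D}\frac{\mathbf 1\{w_V=0\}}{\mathbb P(w_V=0)}\,S_{o,V}[A].$$

**Lemma 7.** *Every polynomial $P(A)$ of degree at most $D$ satisfies $\mathbb E'[U_oP]=\mathbb E'[w_oP]$. Moreover,*
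$$\mathbb EU_o^2\le\sum_V2^{|V|}\|S_{o,V}\|_D^2.$$

*Proof.* If $w_V=0$, then $Q(w)$ vanishes on the rows and columns in $V$. Given $w$ and $\eta$, the entries of $A$ in those rows and columns are then i.i.d. standard normal and independent of the others. By (P), $S_{o,V}[A]$ involves only these entries. So, modulo terms of degree above $D$,
$$\mathbb E'\big[U_oe^{\langle t,A\rangle-\|t\|^2/2}\big]=\sum_VS_{o,V}(t)\,\mathbb E'[\mathcal L_w(t)\mid w_V=0]=\mathbb E'[w_o\mathcal L_w(t)].$$
For the second equality, compare the coefficients of $J^\Gamma/\Gamma!$ using (11), (12) and $(N)_v(N-v)_{v'}=(N)_{v+v'}$. Hypergraphs with more than $2D$ vertices can be ignored by (P). By (10), comparing coefficients of $t^\beta$ now gives $\mathbb E'[U_oH_\beta(A)]=\mathbb E'[w_oH_\beta(A)]$ for $|\beta|\le D$. This proves the first claim.

By (P), distinct sets $V$ contribute distinct multi-indices. On the event $w_V=w_{V'}=0$, all entries occurring in the terms for $V$ and $V'$ are i.i.d. standard normal. The terms of $U_o$ are therefore orthogonal, and
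$$\mathbb EU_o^2=\sum_V\|S_{o,V}\|_D^2/\mathbb P(w_V=0).$$
Finally, $\mathbb P(w_V=0)=\prod_{i=0}^{v-1}(1-\frac{k-p}{N-i})\ge2^{-v}$ by (9) and $k\le n/4$. ∎

### C. Bounding the Certificate

Put
$$\tau=\min\{a_{p+1}^2,\ T/(ME)\},\qquad K=T/\tau=\max\{K_p,ME\}\le M.$$
Let $\bar a_j=\max\{a_j,\sqrt\tau\}$, and define the finite measure
$$\nu_v=\sum_{j>p}\frac{a_j^2}T\,\delta_{\bar a_j}+\sqrt{v/M}\;\delta_{a_{p+1}}.$$
Integrals below are over vectors $\bar w$ supported on $V$, with respect to the product measure $\nu_v^{\otimes V}$.

**Lemma 8.** *If $\Gamma$ has vertex set $V\ni o$ and $q+1$ components, then*
$$|\varphi(\Gamma)|\le(2K)^v\Big(\frac{\sqrt{Mv}}K\Big)^q\int\bar w_o\bar w^\Gamma.$$

*Proof.* We may assume that every $d_j$ is even, and hence at least $2$. Let $I_d=K\int u^d\,d\nu_v(u)$. For $d\ge2$ we have $a_j^{d-2}\le\bar a_j^d/\tau$. Therefore
$$\sum_{j>p}a_j^d\le I_d,\qquad a_{p+1}^d\le\frac{\sqrt{M/v}}K\,I_d.$$

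By Lemma 1, $|\varphi(\Gamma)|$ is at most the sum, over trees on $\{0,\dots,q\}$, of the weight of the labellings in which adjacent components share a label. Fix a tree, root it at $0$, and sum over the labels from the leaves inward. Write $v_b=|V_b|$. For a component $b$ with parent $b'$, there are at most $v_bv_{b'}$ ways to choose a vertex of $b$ and a label of $b'$ for it to carry. So this component contributes at most
$$v_bv_{b'}\frac{\sqrt{M/v}}K\prod_{j\in V_b}I_{d_j}.$$
The root component contributes at most $\prod_{j\in V_0}I_{d_j}$. By Cayley's formula, the sum over trees of $\prod v_bv_{b'}$ is at most $2^vv^q$. Since $\prod_{j\in V}I_{d_j}=K^v\int\bar w_o\bar w^\Gamma$, the claim follows. ∎

**Lemma 9.** *There is an absolute constant $C_2$, independent of $c_0$ and $c_1$, such that*
$$\sum_{o\in\mathcal N}\mathbb EU_o^2\le T\sum_{v\ge1}\varrho^{2v},\qquad\varrho=C_2e^{D/p}\Big(\sqrt{\frac Mn}\,\Phi_p(C_2M)+\sqrt{\frac Dn}\,e^{C_2M/\kappa_p}\Big).$$

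*Proof.* Fix $o$ and $V$. For each $\bar w$, put
$$W=\|\bar w\|^2/\tau\ge v,\qquad\varepsilon=\sqrt{MW}/K,\qquad\lambda=\max\{1,1/\varepsilon\}.$$

**(Summing over hypergraphs)** Adding an edge $f$ reduces the number of components by at most $|f|-1$. Hence
$$v-1-\sum_{f\in\Gamma}(|f|-1)\le q\le v-1.$$
Use the lower bound on $q$ if $\varepsilon<1$, and the upper bound otherwise. In both cases,
$$(\sqrt{Mv}/K)^q\le\varepsilon^q\le\varepsilon^{v-1}\prod_{f\in\Gamma}\lambda^{|f|-1}.$$
This bound factors over the edges, so the sum over $\Gamma$ is dominated by an exponential. Specifically, take absolute values of the coefficients in the exponent of (10), set $w=\bar w$, and multiply the term of each edge $f$ by $\lambda^{|f|-1}$. The resulting series is
$$F_{\bar w}(t)=\prod_{i=1}^m\exp\Big(|\eta_i|\langle t_i,B\rangle+\frac\lambda2\langle t_i,B\rangle^2\Big),\qquad B=\frac{h\bar w^\top+\bar wh^\top+\lambda\bar w\bar w^\top}\sigma.$$
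By Lemma 8 and $(N)_v\ge(n/2)^v$, the coefficients of $S_{o,V}$ are bounded in absolute value by those of $(4K/n)^v\int\varepsilon^{v-1}\bar w_oF_{\bar w}$. Minkowski's inequality gives
$$\|S_{o,V}\|_D\le(4K/n)^v\int\varepsilon^{v-1}\bar w_o\|F_{\bar w}\|_D.\tag{13}$$

**(Bounding $B$)** Let $r=\|B\|_F^2$. Since $\sigma^2\ge T$ and $E\tau/T\le1/M$,
$$r=\frac{2E\|\bar w\|^2+\lambda^2\|\bar w\|^4}{\sigma^2}\le\frac{2W}M+\frac{\lambda^2\|\bar w\|^4}T.$$

- If $\lambda=1$, then $\|\bar w\|^2\le va_{p+1}^2\le vE/p$ gives $r\le\frac{2W}M(1+\frac vp)$.
- If $\lambda>1$, the last term equals $TW/M$. Thus $r\le3W/M$, and $K\le M$ gives $\lambda r\le3\sqrt{W/M}$.

Set $z=(1+v/p)^{-1}(1+144W/M)^{-1}$. In both cases,
$$zr\le3W/M,\qquad\lambda zr\le1/8,\qquad(\lambda zr)^2\le9W/M.\tag{14}$$

**(Bounding $F_{\bar w}$)** Let $g\sim\mathcal N(0,1)$ be independent of $\eta$. The $i$-th factor of $F_{\bar w}$ equals $\sum_db_d\langle t_i,B\rangle^d/d!$, where $b_d=\mathbb E_g(|\eta_i|+\sqrt\lambda g)^d$. We have $b_0=1$ and $\mathbb Eb_1^2=1$. By Jensen's inequality and the symmetry of $g$,
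$$\mathbb Eb_d^2\le(1+\lambda)^d(2d-1)!!\le(4\lambda)^dd!.$$
For the polynomial $S=\langle t_i,B\rangle^d$, the multinomial theorem gives $\sum_\beta\beta!S_\beta^2=d!\,r^d$. Now bound $\mathbf 1\{|\beta|\le D\}$ by $z^{|\beta|-D}$ and use the independence of the $\eta_i$. By (9) and (14),
$$\|F_{\bar w}\|_D^2\le z^{-D}\Big(1+zr+\sum_{d\ge2}(4\lambda zr)^d\Big)^m\le z^{-D}\Big(1+\frac{291W}M\Big)^m\le e^{vD/p+435W}.$$

**(Combining the bounds)** Using $\bar w_o\le\sqrt{W\tau}$, $K\le M$ and $W^v\le v!\,e^W$, we get
$$K^v\varepsilon^{v-1}\bar w_o\le\sqrt T\,(MW)^{v/2}\le\sqrt{T\,v!}\;M^{v/2}e^{W/2}.$$
Moreover, $\bar a_j^2/\tau\le1+MEa_j^2/T$ for all $j>p$. Therefore
$$\int e^{218W}\le e^{218v}\Big(\Phi_p(218M)+\sqrt{v/M}\,e^{218M/\kappa_p}\Big)^v.$$
Substitute these bounds into (13) and use $v\le2D$. For large $C_2$, this gives
$$\|S_{o,V}\|_D^2\le T\,v!\,(4n)^{-v}\varrho^{2v}.$$
There are at most $vn^v/v!\le(2n)^v/v!$ pairs $(o,V)$ with $|V|=v$. Lemma 7 completes the proof. ∎

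*Proof of Theorem 2.* Recall that $M=c_1m_p$, and that $m_p\ge1$ by (9). Take $c_1\le1/C_2$. By Jensen's inequality and (1),
$$\Phi_p(C_2M)\le\Phi_p(m_p)^{C_2c_1}=(n/m_p)^{C_2c_1/2}.$$
Lemma 2 gives $e^{C_2M/\kappa_p}\le n^{2C_2c_1}$. By assumption, $e^{D/p}\le(en/m_p)^{c_1}$ and $D\le c_1\sqrt n$. Hence, for a small enough absolute $c_1$,
$$\varrho\le C_2e^{c_1}\sqrt{c_1}\Big[(m_p/n)^{\frac12-c_1-C_2c_1/2}+n^{-\frac14+c_1+2C_2c_1}\Big]\le\tfrac15(m_p/n)^{1/8}.$$
Let $U$ have entries $U_o$ on $\mathcal N$ and zero elsewhere. By Lemma 9,
$$\mathbb E\|U\|^2\le2\varrho^2T\le\tfrac1{10}(m_p/n)^{1/4}T.$$
We may assume $\mathbb E\|\hat x\|^2<\infty$. Under our conditioning, each entry of $\hat x$ is a polynomial in $A$ of degree at most $D$. So Lemma 7 gives $\mathbb E\langle\hat x_{\mathcal N},w\rangle=\mathbb E\langle\hat x_{\mathcal N},U\rangle$, and
$$\mathbb E\|\hat x-x\|^2\ge\mathbb E\|\hat x_{\mathcal N}-w\|^2=T+\mathbb E\|\hat x_{\mathcal N}-U\|^2-\mathbb E\|U\|^2\ge T-\mathbb E\|U\|^2.\qquad∎$$

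## V. Conclusion

The threshold defined by (1) governs both a recovery algorithm and a low-degree lower bound for sparse quadratic systems. The resulting guarantee improves on $O(k^2\log n)$ by adapting to the whole profile, sharpening the logarithm, and trading time for measurements. Within the low-degree model, the quadratic dependence on $k$ cannot be removed for flat signals with $k\le\sqrt n$. This answers the question of [1] in that model. It remains open to derive hardness of the noiseless problem for all polynomial-time algorithms from a standard assumption such as planted clique.

## Appendix: Proof of Lemma 6

**(Concentration)** We extend [1, Lem. 12] by a union bound over supports. Consider the four-linear form
$$\frac1m\sum_i(u^\top\widetilde A_iv)(u'^\top\widetilde A_iv')-\tfrac12\big[\langle u,u'\rangle\langle v,v'\rangle+\langle u,v'\rangle\langle v,u'\rangle\big].$$
For fixed unit vectors it has mean zero. By Bernstein's inequality, its magnitude exceeds $\varepsilon/2$ with probability at most $2e^{-c\varepsilon^2m}$.

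The set $\mathcal U$ is a union of at most $e^{2\psi(s)}$ subspaces of dimension at most $k+s$. On the unit spheres of any four of them, the supremum of the form is at most twice its maximum over $\frac18$-nets, and each net needs at most $17^{k+s}$ points. We have $k\le m/C_1$ and $s\le2\psi(s)\le32m/\alpha^2$. So for large $\alpha$ and $C_1$, with probability at least $1-Ce^{-cm}$, the form has magnitude at most $\varepsilon$ on all unit vectors of $\mathcal U$. Taking all four vectors equal to $x$ gives $|\phi-1|\le|\phi^4-1|\le\varepsilon$.

**(The gradient step)** Let $h=z-x$. The point $x$ is fixed by the update, so assume $h\ne0$. The vectors $h$, $z$ and $z+x$ lie in $\mathcal U$, and $z^\top A_iz-y_i=h^\top\widetilde A_i(z+x)$. Since $\|h\|\le2\varepsilon$, for every unit $v\in\mathcal U$ we obtain
$$v^\top\nabla f(z)=v^\top(zz^\top-xx^\top)z+O(\varepsilon\|h\|)=v^\top(I+xx^\top)h+O(\varepsilon\|h\|),$$
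$$4f(z)=\|zz^\top-xx^\top\|_F^2+O(\varepsilon\|h\|^2)=2\|h\|^2+2\langle x,h\rangle^2+O(\varepsilon\|h\|^2).$$
Write $z-\frac2{3\phi^2}\nabla f(z)=x+\xi$. Then $v^\top\xi=\frac13v^\top(I-2xx^\top)h+O(\varepsilon\|h\|)$, and $I-2xx^\top$ is orthogonal. For small $\varepsilon$, it follows that
$$\|\xi_{[k]\cup F}\|\le0.4\|h\|\qquad\text{whenever }|F|\le s.\tag{15}$$
If $s=n$, there is no thresholding and the lemma is proved.

**(The thresholding step)** Suppose $s<n$, and let $\tau=\tau(z)$. The estimate for $f(z)$ gives $\|h\|^2\le s\tau^2\le5\|h\|^2$. If a set $F$ of $s$ coordinates outside $[k]$ survived the thresholding, then $\|\xi_F\|^2>s\tau^2\ge\|h\|^2$, contradicting (15). Thus $z^+\in\mathcal U$.

A surviving coordinate has error $|\xi_j|$. A discarded coordinate $j\le k$ has error $a_j\le|\xi_j|+\tau$, so either $a_j\le\frac32|\xi_j|$ or $a_j\le3\tau$. Put $K_*=\max_{0\le p<k}K_p$. The entries with $a_j\le3\tau$ form a tail of the profile, so their total energy is at most $9\tau^2K_*$. By (15),
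$$\|z^+-x\|^2\le(0.36+45K_*/s)\|h\|^2.$$
This is at most $\frac49\|h\|^2$ provided $s\ge600K_*$.

It remains to check this condition. For $p<\ell<k$ we have $K_p\le\ell+K_\ell$, and for $\ell\ge k$ we have $K_*\le\ell$. Since $K_p\le\kappa_p$, Lemma 2 gives $\psi(K_*)\le\psi(\ell)+3m_\ell^*\le3m/C_1$. If $s<600K_*$, the maximality of $s$ would give
$$16m/\alpha^2<\psi(s+1)\le601\psi(K_*)\le1803\,m/C_1,$$
which is false for large $C_1$. ∎

## References

[1] J. Chen, M. K. Ng, and Z. Liu, "Solving quadratic systems with full-rank matrices using sparse or generative priors," arXiv:2309.09032.

[2] S. Huang, S. Gupta, and I. Dokmanić, "Solving complex quadratic systems with full-rank random matrices," arXiv:1902.05612.

[3] K. Lee, Y. Wu, and Y. Bresler, "Near-optimal compressed sensing of a class of sparse low-rank matrices via sparse power factorization," *IEEE Trans. Inf. Theory*, 2018.

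[4] J. Wen, Y. Hu, and M. Huang, "Sparse signal recovery from quadratic systems with full-rank matrices," arXiv:2507.07557.

[5] A. Cosse, "Sparse recovery from quadratic equations, part II: hardness and incoherence," arXiv:2412.19341.

[6] T. T. Cai, X. Li, and Z. Ma, "Optimal rates of convergence for noisy sparse phase retrieval via thresholded Wirtinger flow," *Ann. Statist.*, 2016.

[7] Y. Deshpande and A. Montanari, "Sparse PCA via covariance thresholding," *J. Mach. Learn. Res.*, 2016.

[8] Y. Ding, D. Kunisky, A. S. Wein, and A. S. Bandeira, "Subexponential-time algorithms for sparse PCA," *Found. Comput. Math.*, 2024.

[9] G. Holtzman, A. Soffer, and D. Vilenchik, "A greedy anytime algorithm for sparse PCA," *COLT*, 2020.

[10] M. Xu, J. Wang, and Y. C. Eldar, "Sparse principal component analysis with energy profile dependent sample complexity," arXiv:2512.15191.

[11] T. d'Orsi, P. K. Kothari, G. Novikov, and D. Steurer, "Sparse PCA: algorithms, adversarial perturbations and certificates," arXiv:2011.06585.

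[12] G. Arpino and R. Venkataramanan, "Statistical-computational tradeoffs in mixed sparse linear regression," *COLT*, 2023.

[13] T. Schramm and A. S. Wein, "Computational barriers to estimation from low-degree polynomials," arXiv:2008.02269.

[14] Y. Sohn and A. S. Wein, "Sharp phase transitions in estimation with low-degree polynomials," arXiv:2502.14407.

[15] K. Tsirkas, L. Wang, and I. Zadik, "The monotonicity of the Franz–Parisi potential is equivalent with low-degree MMSE lower bounds," arXiv:2603.20070.

[16] Z. Li, "Almost sharp equivalence between approximate message passing and low-degree polynomials," arXiv:2609.06988.

[17] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.

[18] O. Penrose, "Convergence of fugacity expansions for classical systems," in *Statistical Mechanics: Foundations and Applications*, Benjamin, 1967.

[19] S. Mao, "The polynomial-time low-degree conjecture is false," arXiv:2607.20318.

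[20] D. Gamarnik, E. C. Kızıldağ, and I. Zadik, "Inference in high-dimensional linear regression via lattice basis reduction and integer relation detection," *IEEE Trans. Inf. Theory*, 2021.
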